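\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}

\title{A random ordering bound for $1$-cross intersecting set pair systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $A_1,\dots,A_m$ are sets of size at most $a$, that $B_1,\dots,B_m$ are sets of size at most $b$, and that $|A_i\cap B_j|$ equals $0$ for $i=j$ and $1$ for $i\neq j$. King, Magnan, and Palmer [arXiv:2609.23891] proved that $m\leq e^{\sqrt{ab}}$. We give a simpler proof, based on a random ordering of the pairs. It yields the stronger inequality $m^{1/a}+m^{-1/a}\leq 2+b/a$. For $a=b=n$ this lowers the bound from $e^n$ to $\bigl(\frac{3+\sqrt5}{2}\bigr)^n$ and answers a question of theirs.
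\end{abstract}

\section{Introduction}

A \emph{set pair system} of size $m\geq 2$ is a list $\{(A_i,B_i)\}_{i=1}^m$ of pairs of finite sets. It is \emph{cross intersecting} if $A_i$ and $B_j$ are disjoint precisely when $i=j$. Bollob\'as~\cite{Bollobas1965} showed that the largest cross intersecting system with all $|A_i|\leq a$ and all $|B_i|\leq b$ has size $\binom{a+b}{a}$. Here and below, $a$ and $b$ are positive integers.

F\"uredi, Gy\'arf\'as, and Kir\'aly~\cite{FGK2023} call such a system \emph{$1$-cross intersecting} if, in addition, $A_i\cap B_j$ is a single point for all $i\neq j$. We write $m(a,b,1)$ for the largest size possible under this extra condition. They constructed systems showing that $m(n,n,1)\geq 5^{n/2}$ for even $n$, and conjectured that $m(n,n,1)=o\bigl(\binom{2n}{n}\bigr)$. For $a,b\geq 2$, Holzman~\cite{Holzman2021} reduced Bollob\'as's bound to $\frac{29}{30}\binom{a+b}{a}$, and Kostochka, McCourt, and Nahvi~\cite{KMN2021} reduced it to $\frac56\binom{a+b}{a}$.

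The conjecture was recently settled by King, Magnan, and Palmer~\cite{KMP2026}, who proved that
\[
m(a,b,1)\leq e^{\sqrt{ab}}.
\]
They split the matrix $[\,|A_i\cap B_j|\,]$ into pieces of rank at most one and apply an inequality between trace, rank, and Frobenius norm to bound the total weight of the heaviest pieces. They then construct a majorizing sequence, and finish with Karamata's inequality, Cauchy--Schwarz, and an integral estimate. They also ask~\cite[Problem~6]{KMP2026} whether $\lim_{n\to\infty} m(n,n,1)^{1/n}$ is strictly less than $e$.

We prove their theorem using only a triangular matrix, one expectation, and the AM--GM inequality. The argument gives a better bound with no additional work.

\begin{theorem}\label{main-thm}
If a $1$-cross intersecting set pair system of size $m\geq2$ has $|A_i|\leq a$ and $|B_i|\leq b$ for all $i$, then
\begin{equation}\label{main-ineq}
m^{1/a}+m^{-1/a}\leq 2+\frac ba .
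\end{equation}
In particular, $m\leq e^{\sqrt{ab}}$.
\end{theorem}

The larger root of $z+1/z=3$ is $\frac{3+\sqrt5}{2}=2.618\ldots<e$, so the case $a=b$ answers their question affirmatively.

\begin{cor}\label{golden}
For every $n\geq 1$,
\[
m(n,n,1)\leq\left(\frac{3+\sqrt5}{2}\right)^{n}.
\]
\end{cor}

\medskip

\noindent{\bf AI Use.}
The argument and the text of this note were produced by Anthropic's Claude.

\section{Proof}

We order the pairs and assign a cost to each. The total cost is at most $mb$ for every ordering, and the expected cost of a pair in a random ordering can be computed exactly.

The proof is self-contained, but its ingredients have precedents. The idea of playing rank against the degrees of the elements comes from~\cite{KMP2026}. The linear independence in Lemma~\ref{cost-lemma} is a triangular variant of~\cite[Proposition~1.3]{FGK2023}, and reading off distinct representatives from a nonzero determinant is classical (see Edmonds~\cite{Edmonds1967}). The random ordering is used as in the standard proof of the Caro--Wei bound on independent sets (see~\cite{AlonSpencer}).

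Fix a system as in Theorem~\ref{main-thm}. By adding to each $A_i$ new elements that lie in no other set, we may assume that $|A_i|=a$ for all $i$. The \emph{degree} $d(x)$ of an element $x$ is the number of indices $j$ with $x\in B_j$. Given a linear ordering $\prec$ of $[m]=\{1,\dots,m\}$, put
\[
A_i'=A_i\cap\bigcup_{j\prec i}B_j .
\]
This set is empty exactly when $i$ comes first. Define the \emph{cost} $c_i$ to be the least degree of an element of $A_i'$, with $c_i=0$ if $i$ comes first.

\begin{lemma}\label{cost-lemma}
For every ordering of $[m]$, we have $c_1+\dots+c_m\leq mb$.
\end{lemma}

\begin{proof}
Relabel the pairs so that the ordering is $1\prec 2\prec\dots\prec m$. Then $|A_i'\cap B_j|=1$ for $j<i$, while $|A_i'\cap B_i|=0$. In terms of incidence vectors, for $2\leq j\leq i\leq m$ we have
\[
\bigl\langle \mathbf 1_{A_i'},\,\mathbf 1_{B_1}-\mathbf 1_{B_j}\bigr\rangle=
\begin{cases}
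0&\text{if } j<i,\\
1&\text{if } j=i.
\end{cases}
\]
The matrix of these inner products, for $2\leq i,j\leq m$, is therefore triangular with unit diagonal, so the vectors $\mathbf 1_{A_2'},\dots,\mathbf 1_{A_m'}$ are linearly independent. Hence the matrix with these vectors as rows has a nonzero minor of order $m-1$. A nonzero term in the permutation expansion of this minor selects \emph{distinct} elements $x_2\in A_2',\dots,x_m\in A_m'$. Thus
\[
\sum_{i=1}^m c_i\leq\sum_{i=2}^m d(x_i)\leq\sum_x d(x)=\sum_{j=1}^m|B_j|\leq mb. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Order $[m]$ uniformly at random. By Lemma~\ref{cost-lemma}, we can fix an index $i$ with $\E c_i\leq b$. List the elements of $A_i$ as $y_1,\dots,y_a$ with $d(y_1)\leq\dots\leq d(y_a)$. For $0\leq k\leq a$, let
\[
S_k=\{i\}\cup\bigl\{j : B_j\cap\{y_1,\dots,y_k\}\neq\emptyset\bigr\}
\qquad\text{and}\qquad s_k=|S_k|.
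\]
Since $B_i$ contains no element of $A_i$ and every other $B_j$ contains exactly one,
\[
s_0=1,\qquad s_a=m,\qquad s_k-s_{k-1}=d(y_k)\quad(1\leq k\leq a).
\]

The set $A_i'$ avoids $y_1,\dots,y_k$ exactly when $i$ is the earliest index in $S_k$, which has probability $1/s_k$. So with probability $1/s_{k-1}-1/s_k$ the first element of the list that lies in $A_i'$ is $y_k$, and in that case $c_i=d(y_k)$. Consequently,
\begin{equation}\label{expectation}
\begin{split}
b\geq \E c_i
&=\sum_{k=1}^a(s_k-s_{k-1})\left(\frac1{s_{k-1}}-\frac1{s_k}\right)\\
&=\sum_{k=1}^a\frac{s_k}{s_{k-1}}+\sum_{k=1}^a\frac{s_{k-1}}{s_k}-2a
\;\geq\; a\,m^{1/a}+a\,m^{-1/a}-2a .
\end{split}
\end{equation}
The last step is AM--GM, as the terms of the two sums have products $m$ and $1/m$, respectively. This proves~\eqref{main-ineq}.

Finally, $t^2\leq e^t+e^{-t}-2$ for all real $t$, by the power series. Taking $t=(\ln m)/a$ and using~\eqref{main-ineq} gives $(\ln m)^2\leq ab$, that is, $m\leq e^{\sqrt{ab}}$.
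\end{proof}

\section{Concluding remarks}

F\"uredi, Gy\'arf\'as, and Kir\'aly~\cite[Proposition~1.1]{FGK2023} proved the product inequality
\begin{equation}\label{product}
m(a_1+a_2,b_1+b_2,1)\geq m(a_1,b_1,1)\,m(a_2,b_2,1).
\end{equation}
As noted in~\cite{KMP2026}, it follows that $m(n,n,1)^{1/n}$ converges. Corollary~\ref{golden} narrows the range for the limit to
\[
\sqrt5\leq\lim_{n\to\infty}m(n,n,1)^{1/n}\leq\frac{3+\sqrt5}{2}.
\]
The lower bound in~\cite{FGK2023} comes from the five pairs $(\{i,i+1\},\{i+2,i+4\})$, taken modulo $5$. For this system $(s_0,s_1,s_2)=(1,3,5)$, and~\eqref{expectation} reads $2\geq 1.6\geq 1.366\ldots$, so both of its inequalities are strict. We do not know whether a better construction exists.

\begin{prob}
Does $m(n,n,1)>5^{n/2}$ hold for some $n$?
\end{prob}

When $b$ is much larger than $a$, on the other hand, Theorem~\ref{main-thm} is asymptotically sharp.

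\begin{obs}
For $b\geq a\geq 1$,
\[
\left(\left\lfloor \frac ba\right\rfloor+1\right)^a\leq m(a,b,1)<\left(\frac ba+2\right)^a .
\]
Hence, for fixed $a$ and $b\to\infty$, we have $m(a,b,1)=(1+o(1))(b/a)^a$.
\end{obs}

\begin{proof}
For the upper bound, drop the term $m^{-1/a}$ from~\eqref{main-ineq}. For the lower bound, let $q=\lfloor b/a\rfloor$. The singletons of $[q+1]$, paired with their complements, show that $m(1,q,1)\geq q+1$. Then~\eqref{product} gives $m(a,b,1)\geq m(a,aq,1)\geq(q+1)^a$.
\end{proof}

Thus, for fixed $a$, the ratio of $m(a,b,1)$ to Bollob\'as's bound $\binom{a+b}{a}$ tends to $a!/a^a$. The case $a=2$ was already known from the exact formula $m(2,b,1)=(\lfloor b/2\rfloor+1)(\lceil b/2\rceil+1)$, proved for $b\geq4$ in~\cite{FGK2023}.

\end{document}
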